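\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\cpl}{C_{\mathsf{PL}}}
\newcommand{\cls}{C_{\mathsf{LS}}}
\newcommand{\cp}{C_{\mathsf{P}}}
\newcommand{\KL}[2]{\mathsf{KL}(#1\,\|\,#2)}
\newcommand{\FI}[2]{\mathsf{FI}(#1\,\|\,#2)}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title{The ballistic limit of the log-Sobolev constant:\\ optimal rate, second-order term, and range of validity}
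\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chewi and Stromme showed that, under a growth condition on $\Delta f$, the log-Sobolev constant of $\mu_t\propto e^{-f/t}$ is asymptotic to $t$ times the Polyak--\L{}ojasiewicz (PL) constant of $f\colon\R^d\to\R$ as $t\to0^+$. We prove a two-sided non-asymptotic version of their theorem with universal constants. For a Lipschitz Hessian the relative error is $O(\sqrt{dt})$, and both this error and the range $t\lesssim 1/d$ are optimal. For smooth $f$ with bounded derivatives of order at least two, we compute the coefficient of $t^2$. Finally, we give a formula valid without any growth condition. The condition on $\Delta f$ is unnecessary for semiconvex $f$ and in dimension one, but in every dimension $d\ge2$ it cannot be relaxed by any unbounded factor.
\end{abstract}

\section{Introduction}

Given $f\in C^2(\R^d)$ and a temperature $t>0$, let $\mu_t=Z_t^{-1}e^{-f/t}$ be the Gibbs measure. This paper asks how closely its log-Sobolev constant follows the PL constant of $f$ when $t$ is small.

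The log-Sobolev constant $\cls(\mu)$ is the least $C\in[0,\infty]$ for which the log-Sobolev inequality (LSI)
\[
\KL\nu\mu:=\int\log\frac{\mathrm d\nu}{\mathrm d\mu}\ud\nu\ \le\ \frac C2\int\Bigl|\nabla\log\frac{\mathrm d\nu}{\mathrm d\mu}\Bigr|^2\ud\nu=:\frac C2\,\FI\nu\mu
\]
holds for all smooth compactly supported probability densities $\nu$. The PL constant $\cpl=\cpl(f)$ is the least $C$ with $f-\inf f\le\frac C2|\nabla f|^2$ on $\R^d$. Our standing assumption is
\begin{equation}\label{A}\tag{A}
f\in C^2(\R^d)\text{ has a unique minimizer }x_\star,\text{ and }\cpl<\infty .
\end{equation}
We write $H=\nabla^2f(x_\star)$. Chewi and Stromme~\cite{CS} showed that \eqref{A} and
\begin{equation}\label{eq:lap}
\Delta f\le L\,(1+|\nabla f|^2)\qquad\text{for some }L>0
\end{equation}
together determine the \emph{ballistic limit}:
\begin{equation}\label{eq:limit}
\lim_{t\to0^+}\frac{\cls(\mu_t)}t=\cpl .
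\end{equation}
Under an upper bound on the Hessian and a Lipschitz condition, they also state a one-sided estimate $\cls(\mu_t)\le\cpl t+O((dt)^{6/5})$. We determine the true speed of convergence in \eqref{eq:limit}, and the extent to which \eqref{eq:lap} is needed.

\paragraph*{Main results.}
The error is governed by the oscillation of the Hessian on the length scale $\sqrt{\cpl dt}$. Set
\[
\eps_t:=\cpl\,\sup_{x\in\R^d}\frac{\op{\nabla^2f(x)-H}}{1+|x-x_\star|/\sqrt{\cpl dt}}\,.
\]

\begin{theorem}[Optimal non-asymptotic bound]\label{thm:rate}
There is a universal constant $K$ such that, under \eqref{A}, whenever $\eps_t\le1/K$,
\[
\Bigl|\frac{\cls(\mu_t)}{\cpl\,t}-1\Bigr|\le K\eps_t .
\]
\end{theorem}

If $\nabla^2f$ is $\alpha$-H\"older with constant $\gamma$, then $\eps_t\le\gamma\cpl(\cpl dt)^{\alpha/2}$. In particular, a $\gamma$-Lipschitz Hessian gives
\begin{equation}\label{eq:lip}
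|\cls(\mu_t)-\cpl t|\le K\gamma\,\cpl^{5/2}\sqrt d\;t^{3/2}\qquad\text{for }t\le\frac1{K^2\gamma^2\cpl^3\,d}\,,
\end{equation}
with no upper bound on the Hessian. Proposition~\ref{prop:sharp} shows that the error and the range of $t$ in \eqref{eq:lip} are both optimal up to universal constants.

For smoother $f$ the error is $O(t^2)$, and we can compute it. Replacing $f$ by $\cpl f$, we may suppose $\cpl=1$. Put $W:=\frac12|\nabla f|^2-(f-\inf f)\ge0$. Near the zero set of $W$, define
\[
U:=\tfrac12I+\bigl(\nabla^2W+\tfrac14I\bigr)^{1/2},\qquad \kappa:=\Delta f-\tr U+\tfrac12\log\det(UH^{-1}).
\]
The ratio $q:=2(f-\inf f)/|\nabla f|^2$ can approach its supremum $1$ in three ways, and each contributes a constant.
\begin{itemize}
\item \emph{At a point.} Let $c_0:=\sup\{2\kappa(z)/|\nabla f(z)|^2: z\ne x_\star,\ W(z)=0\}$.
\item \emph{At the minimizer.} This happens when $E:=\ker(H-I)\neq\{0\}$. For small $u\in E$, let $\Gamma(u)$ be the minimizer of $W$ on $x_\star+u+E^\perp$ near $x_\star$. Let $c_\star$ be the largest eigenvalue of $\nabla^2(\kappa\circ\Gamma)(0)$.
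\item \emph{At infinity.} If $\limsup_{|x|\to\infty}q(x)=1$, let $c_\infty:=0$.
\end{itemize}
A constant is set to $-\infty$ when its case does not occur.

\begin{theorem}[Second-order term]\label{thm:second}
Assume \eqref{A} with $\cpl=1$, and that $f$ is smooth with each derivative of order at least two bounded. Then $c_2:=\max\{c_0,c_\star,c_\infty\}$ is finite, and
\[
\cls(\mu_t)=t+c_2\,t^2+o(t^2).
\]
\end{theorem}

For example, $f(x)=x^2+\cos x$ has $c_0=c_\infty=-\infty$ and $\kappa(x)=-x^2/4+O(x^4)$, so $\cls(\mu_t)=t-t^2/2+o(t^2)$.

\paragraph*{Beyond the growth condition.}
One would like \eqref{eq:limit} to follow from \eqref{A} alone. This is false, and the quadratic growth in \eqref{eq:lap} is the exact threshold.

\begin{theorem}[The growth condition is sharp]\label{thm:counter}
Let $d\ge2$, and let $\omega\colon[0,\infty)\to[1,\infty)$ be non-decreasing and unbounded. There is a smooth $f$ satisfying \eqref{A} and $\Delta f\le L\,\omega(|\nabla f|)\,(1+|\nabla f|^2)$ for some $L$, such that $\cls(\mu_t)=\infty$ for every $t>0$.
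\end{theorem}

Say that $\mu$ satisfies a \emph{$(C,D)$-defective LSI} if $\KL\nu\mu\le\frac C2\FI\nu\mu+D$ for all $\nu$. Let $C_\infty$ be the infimum of those $C$ for which there is a $D$ such that $\mu_t$ satisfies a $(Ct,D/t)$-defective LSI for all small $t$. A defect of order $1/t$ is very large, so $C_\infty$ reflects only the behavior of $f$ at infinity.

\begin{theorem}[The limit without a growth condition]\label{thm:free}
Under \eqref{A},
\[
\limsup_{t\to0^+}\frac{\cls(\mu_t)}t=\max\{\cpl,C_\infty\},
\]
and \eqref{eq:limit} holds if and only if $C_\infty\le\cpl$. This is the case if
\begin{enumerate}
\item[(i)] $f$ satisfies \eqref{eq:lap}, or
\item[(ii)] $\nabla^2f\succeq-\Lambda I$ for some $\Lambda\ge0$, or
\item[(iii)] $d=1$, in which case $\cls(\mu_t)\le\cpl t$ for every $t>0$.
\end{enumerate}
\end{theorem}

Case (i) is the theorem of~\cite{CS}.

Section~\ref{sec:prelim} introduces the main tool: a minimizer of the log-Sobolev deficit satisfies the very LSI that is being tested, and so it concentrates at scale $\sqrt t$. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the two halves of Theorem~\ref{thm:rate}. Section~\ref{sec:second} proves Theorem~\ref{thm:second}, and Section~\ref{sec:growth} proves Theorems~\ref{thm:counter} and~\ref{thm:free}.

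\paragraph*{Related work.}
The closest work is~\cite{CS}, from which we take the idea of comparing $\mu_t$ with a Gaussian of covariance $tH^{-1}$. The proof there passes through a defective LSI and a tightening inequality that is incorrect as stated. Remark~\ref{rem:tight} explains this, and Lemma~\ref{lem:tight} supplies a replacement. The proofs of Theorems~\ref{thm:rate} and~\ref{thm:second} use no tightening.

Low-temperature asymptotics for potentials with several wells are in~\cite{MS}. Non-asymptotic functional inequalities under PL-type conditions, without the sharp constant, appear in~\cite{ChS,GHS}. Those papers allow several minimizers, a case that we do not treat. For $C^2$ PL functions, a bounded set of minimizers is a single point; see~\cite{BN}, which also credits Criscitiello, Rebjock and Boumal. PL conditions are used for mean-field particle systems in~\cite{BBD,Mon}. Monmarch\'e~\cite{Mon} points to the dimension dependence of the errors in~\cite{CS} as an obstacle, and Proposition~\ref{prop:sharp} shows that some dependence is unavoidable.

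Minimizing the log-Sobolev deficit, and differentiating its Euler--Lagrange equation, are ideas of Rothaus~\cite{R81,R86}. That fixing the mean stabilizes the LSI on measures with a Poincar\'e inequality was shown in the Gaussian case in~\cite{FIL}; this suggested Step 4 of Section~\ref{sec:second}. Section~\ref{sec:growth} uses the IMS localization formula of semiclassical analysis~\cite{Sim}.

\paragraph*{Notation.}
We identify measures with their densities, and from now on take $x_\star=0$ and $f(0)=0$. We write $\cp$ for the Poincar\'e constant, $\cW_2$ for the Wasserstein distance, and $\Ent_\mu(w^2)=\int w^2\log(w^2/\!\int w^2\ud\mu)\ud\mu$. The letter $K$ denotes a positive constant that may change from line to line. It is universal in Sections~\ref{sec:lower} and~\ref{sec:upper} and in the appendix. Elsewhere it may depend on $f$ and $d$, but in asymptotic statements never on $t$.

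\section{Preliminaries and extremal measures}\label{sec:prelim}

\subsection{Background}

The PL inequality implies quadratic growth~\cite{OV,KNS}, and therefore
\begin{equation}\label{eq:qg}
f(x)\ge\frac{|x|^2}{2\cpl},\qquad|\nabla f(x)|\ge\frac{|x|}{\cpl},\qquad H\succeq\frac I{\cpl}\,.
\end{equation}
By \eqref{eq:qg} and dominated convergence,
\begin{equation}\label{eq:Z}
Z_t\le(2\pi\cpl t)^{d/2},\qquad\zeta_t:=\log\frac{Z_t}{\det(2\pi tH^{-1})^{1/2}}\to0\quad(t\to0^+).
\end{equation}

The following facts are standard~\cite{BGL,OV}. The LSI with constant $C$ is equivalent to $\Ent_\mu(w^2)\le2C\int|\nabla w|^2\ud\mu$ for all $w\in H^1(\mu)$. We have $\cls(\cN(m,\Sigma))=\op\Sigma$. For $s>0$ and $\int\psi^2=1$, the Euclidean form of the Gaussian LSI reads
\begin{equation}\label{eq:euc}
\int\psi^2\log\psi^2\le2s\int|\nabla\psi|^2-d-\frac d2\log(2\pi s).
\end{equation}
Suppose that $\rho$ has mean $z$ and $\cls(\rho)\le C$. Then $\cp(\rho)\le C$ and $\cW_2^2(\cdot,\rho)\le2C\,\KL\cdot\rho$. Herbst's argument gives
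\begin{equation}\label{eq:herbst}
\log\int e^{s|x-z|}\ud\rho\le s\sqrt{Cd}+\frac{Cs^2}2\quad(s\ge0),\qquad\int|x-z|^k\ud\rho\le K_k\,(Cd)^{k/2},
\end{equation}
with $K_k$ depending only on $k$. Entropy duality gives, for vector fields $u\in H^1(\rho)$,
\begin{equation}\label{eq:dual}
\int\phi\,|u|^2\ud\rho\le2C\int|\nabla u|^2\ud\rho+\Bigl(\log\int e^\phi\ud\rho\Bigr)\int|u|^2\ud\rho .
\end{equation}

\subsection{Comparison with a translated Gaussian}

Replacing $f$ by $x\mapsto f(\sqrt{\cpl t}\,x)/t$ reduces matters to $t=\cpl=1$. This leaves $\eps_t$, $\zeta_t$ and $\cls(\mu_t)/(\cpl t)$ unchanged. In these \emph{normalized units} we drop the subscript $t$ and write $\cN_z=\cN(z,H^{-1})$.

\begin{lemma}[Gaussian comparison]\label{lem:comp}
In normalized units, suppose that
\begin{equation}\label{eq:osc}
\op{\nabla^2f(x)-H}\le\eps\,(1+|x|/\sqrt d)
\end{equation}
on a convex set supporting $\nu$. Suppose that $\nu$ has finite Fisher information, mean $z$, and $\int|x-z|^4\ud\nu\le Bd^2$. Put $a^2=\FI\nu{\cN_z}+|\nabla f(z)|^2$ and $b=\sqrt d+|z|$. Then, with $K_B$ depending only on $B$,
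\[
\bigl|\KL\nu\mu-\KL\nu{\cN_z}-f(z)-\zeta\bigr|\le K_B\,\eps b^2,\qquad\bigl|\FI\nu\mu^{1/2}-a\bigr|\le K_B\,\eps b .
\]
Moreover, $|z|\le a$ and $\KL\nu\mu\le a^2/2+\zeta+K_B\eps b^2$.
\end{lemma}

\begin{proof}
Write $f(x)=f(z)+\langle\nabla f(z),x-z\rangle+\frac12\langle x-z,H(x-z)\rangle+r(x)$. By \eqref{eq:osc}, both $|\nabla r(x)|$ and $|r(x)|/|x-z|$ are at most $\eps\,(1+(|z|+|x-z|)/\sqrt d)\,|x-z|$. Hence $\|\nabla r\|_{L^2(\nu)}\le K_B\eps b$ and $\|r\|_{L^1(\nu)}\le K_B\eps b^2$. Now
\[
\KL\nu\mu=\KL\nu{\cN_z}+f(z)+\zeta+\int r\ud\nu,\qquad\nabla\log\frac\nu\mu=\nabla\log\frac\nu{\cN_z}+\nabla f(z)+\nabla r .
\]
Since $\nabla\log(\nu/\cN_z)$ has mean zero under $\nu$, it is orthogonal to the constant $\nabla f(z)$. This gives the two estimates. The last claims follow from \eqref{eq:qg}, the PL inequality, and $\cls(\cN_z)\le1$.
\end{proof}

\subsection{Extremal measures}

Fix $C,t>0$. For a potential $g$ with Gibbs measure $\pi_g=e^{-g/t}/Z_g$, define
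\[
\cD_g(\nu):=\frac{Ct^2}2\,\FI\nu{\pi_g}-t\,\KL\nu{\pi_g},\qquad V_g:=\frac C2|\nabla g|^2-g-Ct\,\Delta g .
\]
We write $\cD=\cD_f$, so that $\cls(\mu_t)\le Ct$ exactly when $\cD\ge0$. Integration by parts gives
\begin{equation}\label{eq:schr}
\cD_g(\psi^2)=2Ct^2\int|\nabla\psi|^2-t\int\psi^2\log\psi^2+\int V_g\,\psi^2-t\log Z_g .
\end{equation}
In particular, the reference potential can be changed through
\begin{equation}\label{eq:change}
\cD(\nu)=\cD_g(\nu)+\int(V_f-V_g)\ud\nu+t\log(Z_g/Z_t).
\end{equation}

\begin{lemma}[Extremal measure]\label{lem:ext}
Assume \eqref{A}, $|\Delta f|\le K(1+|x|)$, and $\frac C2|\nabla f|^2-f\ge\eta|\nabla f|^2-K$ for some $\eta>0$. Then $\cD$ attains its minimum over densities $\psi^2$ with $\psi\in\mathcal X:=\{\psi\in H^1(\R^d):\psi\nabla f\in L^2\}$, at a positive density $\rho$ with the following properties.
\begin{enumerate}
\item[(a)] $\cls(\rho)\le Ct$.
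\item[(b)] Let $g=f$, or let $f$ and $g$ both be smooth. With $\mathcal L_\rho=\Delta+\langle\nabla\log\rho,\nabla\rangle$, the vector field $\xi:=t\nabla\log\rho+\nabla g$ belongs to $H^2_{\mathrm{loc}}$ and satisfies
\begin{equation}\label{eq:xi}
-Ct\,\mathcal L_\rho\,\xi+(C\nabla^2g-I)\,\xi=-\nabla(V_f-V_g).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Formula \eqref{eq:schr} extends to $\mathcal X$ by density, and $V_f\ge\frac\eta2|\nabla f|^2-K$ by \eqref{eq:qg}. By \eqref{eq:euc} with small $s$, a minimizing sequence $\psi_n\ge0$ is bounded in $\mathcal X$, hence in $H^1\cap L^2(|x|^2\ud x)$. A subsequence converges weakly in $H^1$, and strongly in $L^p$ for all $p$ near $2$. The entropy term therefore converges, and the other terms are lower semicontinuous. So a minimizer $\psi\ge0$ exists. It solves
\begin{equation}\label{eq:EL}
-2Ct^2\Delta\psi+V_f\,\psi-t\psi\log\psi^2=\lambda\psi,\qquad\lambda=\cD(\psi^2)+t\log Z_t .
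\end{equation}
The nonlinearity is subcritical, so $\psi\in W^{2,p}_{\mathrm{loc}}$ for all $p<\infty$. Near a zero of $\psi$ we would have $\Delta\psi\le\beta(\psi)$ with $\beta(s)=Ks|\log s|$. Since $\int_0(s\beta(s))^{-1/2}\ud s=\infty$, V\'azquez's strong maximum principle~\cite{Vaz} excludes this. Thus $\rho:=\psi^2>0$.

Let $w\in C_c^\infty$ with $\int w^2\ud\rho=1$. Testing \eqref{eq:EL} against $w^2\psi$ gives
\[
\cD(w^2\rho)-\cD(\rho)=2Ct^2\int|\nabla w|^2\ud\rho-t\Ent_\rho(w^2).
\]
The left side is non-negative, which proves (a). In terms of $h=\log\rho+g/t$, equation \eqref{eq:EL} reads
\[
-Ct^2\bigl(\Delta h-t^{-1}\langle\nabla g,\nabla h\rangle+\tfrac12|\nabla h|^2\bigr)-th+V_f-V_g=\text{const}.
\]
Hence $h\in W^{3,p}_{\mathrm{loc}}$. Taking the gradient gives \eqref{eq:xi} for $\xi=t\nabla h$.
\end{proof}

\section{Lower bounds for the log-Sobolev constant}\label{sec:lower}

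\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:rate}]
Use normalized units, so that \eqref{eq:osc} holds on $\R^d$. Lemma~\ref{lem:comp} applies to every $\cN_z$ with $B=3$. Since $\KL{\cN_0}\mu\ge0$, it gives $\zeta\ge-K\eps d$. For $|z|\ge\sqrt d$, the lemma and \eqref{eq:qg} then give
\[
\KL{\cN_z}\mu\ge(1-K\eps)f(z),\qquad\FI{\cN_z}\mu\le(1+K\eps)|\nabla f(z)|^2 .
\]
Thus $\cls(\mu)\ge(1-K\eps)\sup_{|z|\ge\sqrt d}q(z)$.

For $0<|z|\le\sqrt d$, we have $|\nabla f(z)-Hz|\le2\eps|Hz|$ and $|2f(z)-\langle z,Hz\rangle|\le2\eps\langle z,Hz\rangle$. So $q(z)$ agrees with $\langle z,Hz\rangle/|Hz|^2$ up to a factor $1\pm K\eps$. The latter ratio is constant along rays, whence $q(z)\le(1+K\eps)\,q(\sqrt d\,z/|z|)$. As $\sup q=1$, we conclude that $\cls(\mu)\ge1-K\eps$.
\end{proof}

The next examples show that Theorem~\ref{thm:rate} cannot be improved. Other values of $\gamma$ and $\cpl$ are obtained by scaling.

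\begin{prop}[Optimality]\label{prop:sharp}
There is a universal $K$ such that the following hold.
\begin{enumerate}
\item[(i)] For $d\ge2$ and $0<\alpha\le1$, there is an $f$ satisfying \eqref{A}, with $\cpl=1$ and $\nabla^2f$ $\alpha$-H\"older with constant $1$, such that $\cls(\mu_t)/t\ge1+(dt)^{\alpha/2}/K$ for all small $t$.
\item[(ii)] For $d\ge K$, there is an $f$ satisfying \eqref{A}, with $\cpl=1$ and $\nabla^2f$ $K$-Lipschitz, such that $\cls(\mu_t)\ge e^{d/K}$ for some $t\le K/d$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $x=(u,v)\in\R\times\R^{d-1}$ and $r=|x|$.

(i) Fix a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let
\[
\phi=\chi(r)\,u^2|v|^2r^{\alpha-2},\qquad f=\tfrac12u^2+|v|^2-\delta\phi .
\]
The $k$th derivative of $\phi$ has operator norm at most $Kr^{2+\alpha-k}$ for $k\le3$, so $\nabla^2\phi$ is $\alpha$-H\"older with constant $K$. Also, $|\phi|$, $|u\,\partial_u\phi|$ and $|\langle v,\nabla_v\phi\rangle|$ are at most $K|v|^2$. For a small universal $\delta$ we get
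\[
\tfrac12|x|^2\le f\le\tfrac12u^2+(2-K\delta)|v|^2\le\tfrac12|\nabla f|^2,
\]
with equality on $\{v=0\}$. Thus $\cpl=1$.

Under $\mu_t$ we have $\E u=0$ and $\E[u\,\partial_uf]=t$. Therefore $\cls(\mu_t)\ge\E u^2=t+\delta\,\E[u\,\partial_u\phi]$. For $r\le1$ we have $u\,\partial_u\phi\ge2u^2|v|^4r^{\alpha-4}$, and the region $r\ge1$ contributes an exponentially small amount. As $t\to0^+$, $(u,v)/\sqrt t$ tends in law to $\cN(0,1)\otimes\cN(0,I/2)$. Under this limit, the event $\{\frac12\le|u|\le1,\ |v|^2\ge d/8\}$ has probability at least $1/K$, and on it $u^2|v|^4r^{\alpha-4}\ge d^{\alpha/2}/K$. Hence $\E[u\,\partial_u\phi]\ge t\,(dt)^{\alpha/2}/K$ for small $t$.

(ii) Fix smooth $b,\eta\ge0$, where $b$ is even, supported in $[-1,1]$ and at least $1$ on $[-\frac12,\frac12]$, and $\eta$ is supported in $[\frac14,4]$ and equal to $1$ on $[\frac12,2]$. Let
\[
f=\tfrac12u^2+\tfrac\lambda2|v|^2+b(u)\,\eta(|v|),\qquad t=\lambda/(d-1).
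\]
On the support of the last term, $|\nabla f|\ge\lambda/4-K$ and $2f\le16\lambda+K$. So $\cpl=1$ for a large universal $\lambda$.

Let $\pi$ be the Gaussian obtained by deleting the last term. For $\lambda$ large, concentration gives $\pi(|v|\notin[\frac12,2])\le2e^{-1/t}$. For $d$ large, $\pi(|u|\ge1)\ge e^{-3/(4t)}$. It follows that $\mu_t(|u|\le\frac12)\le3e^{-1/(4t)}$. The odd test function $\max\{-1,\min\{1,2u\}\}$ now gives $\cp(\mu_t)\ge e^{1/(4t)}/24$.
\end{proof}

\section{Upper bound for the log-Sobolev constant}\label{sec:upper}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:rate}]
Use normalized units. If $\eps=0$, then $\mu$ is Gaussian and the claim is clear. Otherwise let $C=1+M\eps$, where $M\ge12$ is a universal constant chosen below, and assume $M\eps\le1$. Lemma~\ref{lem:ext} provides an extremal measure $\rho$, with mean $z$ say. We show that $\rho=\mu$, which gives $\min\cD=0$ and so $\cls(\mu)\le C$.

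\medskip\noindent\textbf{Step 1: The mean is close to the minimizer.}
Since $\cls(\rho)\le2$, \eqref{eq:herbst} shows that Lemma~\ref{lem:comp} applies to $\rho$ with a universal $B$. Applying that lemma to $\rho$ and to $\cN_0$,
\[
\cD(\rho)\ge\frac C2\,(a^2-K\eps ab)-\frac{a^2}2-\zeta-K\eps b^2,\qquad\cD(\cN_0)\le-\zeta+K\eps d,
\]
where $K$ does not depend on $M$. If $|z|\ge\sqrt d$, then $d\le a^2$ and $b\le2a$. In that case $\cD(\rho)-\cD(\cN_0)\ge(M/2-K)\,\eps a^2$. For $M>2K$ this contradicts minimality. Hence $|z|<\sqrt d$.

\medskip\noindent\textbf{Step 2: Rigidity.}
Let $\xi=\nabla\log(\rho/\mu)\in L^2(\rho)$, let $\chi\in C_c^\infty$, and put $u=\chi\xi$. Testing \eqref{eq:xi}, with $g=f$, against $\chi^2\xi\rho$ yields
\begin{equation}\label{eq:boch}
\int|\nabla u|^2\ud\rho+\int\langle u,(\nabla^2f-C^{-1}I)\,u\rangle\ud\rho=\int|\nabla\chi|^2|\xi|^2\ud\rho .
\end{equation}
By Step 1 and \eqref{eq:herbst}, $\log\int e^{|x|}\ud\rho\le4\sqrt d$. So \eqref{eq:dual} gives
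\[
\int|x|\,|u|^2\ud\rho\le4\int|\nabla u|^2\ud\rho+4\sqrt d\int|u|^2\ud\rho .
\]
Since $\nabla^2f\succeq(1-\eps-\eps|x|/\sqrt d)I$ and $1-C^{-1}\ge M\eps/2$, the left side of \eqref{eq:boch} is at least
\[
(1-4\eps)\int|\nabla u|^2\ud\rho+(M/2-5)\,\eps\int|u|^2\ud\rho\ \ge\ \eps\int\chi^2|\xi|^2\ud\rho .
\]
Let $\chi\uparrow1$ with $\|\nabla\chi\|_\infty\to0$. Then $\xi=0$, that is, $\rho=\mu$.
\end{proof}

\section{The second-order term}\label{sec:second}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Fix $c\in\R$ and put $C=1+ct$, so that
\[
V_f=W+\tfrac{ct}2|\nabla f|^2-Ct\,\Delta f .
\]
We show that, for small $t$, $\cD$ takes a negative value if $c<c_2$, and $\cD\ge0$ if $c>c_2$. Constants may depend on $c$. Note that $U^2-U=\nabla^2W$. Since $\nabla^2W(0)=H^2-H$, we have $U(0)=H$ and $\kappa(0)=0$.

\medskip\noindent\textbf{Step 1: Expansion at a zero of $W$.}
Let $W(z_0)=0$, so that $\nabla^2W(z_0)\succeq0$. Let $\nu_t$ have mean $z_t\to z_0$ and $k$th central moments $O(t^{k/2})$ for all $k$. Let $U_t\succeq I/C$ solve $CU_t^2-U_t=\nabla^2W(z_0)$; then $U_t\to U(z_0)$. For $g(x)=\frac12\langle x-z_t,U_t(x-z_t)\rangle$ we have
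\[
V_g(x)=\tfrac12\langle x-z_t,\nabla^2W(z_0)(x-z_t)\rangle-Ct\tr U_t .
\]
Expand $V_f$ around $z_t$ in \eqref{eq:change}. The linear term integrates to zero, and with \eqref{eq:Z} we obtain
\begin{equation}\label{eq:contact}
\cD(\nu_t)=\cD_g(\nu_t)+W(z_t)+t\,\bigl[\tfrac c2|\nabla f(z_0)|^2-\kappa(z_0)\bigr]+o(t).
\end{equation}
Here $\cD_g(\nu_t)\ge0$ by the Gaussian LSI, with equality if $\nu_t=\pi_g$.

\medskip\noindent\textbf{Step 2: Affine images of $\mu_t$.}
Let $X\sim\mu_t$ and $m=\E X$. By Laplace's method,
\begin{gather*}
m=O(t),\qquad\operatorname{Cov}X=tH^{-1}+O(t^2),\qquad\E(X-m)^{\otimes3}=O(t^2),\\
\E|X-m|^k=O(t^{k/2}),\qquad\E\nabla^2f(X)=H+O(t),\qquad\E f(X)=td/2+O(t^2).
\end{gather*}
For $z$ in a small fixed ball around $0$, define
\[
A_z=U(m)^{-1/2}U(z)^{1/2},\qquad f_z(x)=f(m+A_z(x-z)),\qquad\pi_z=\pi_{f_z},\qquad G(z)=\cD(\pi_z).
\]
Then $\pi_z$ is the law of $z+A_z^{-1}(X-m)$. It has mean $z$, and $\pi_m=\mu_t$. The divergences $\KL{\pi_z}{\mu_t}$ and $\FI{\pi_z}{\mu_t}$ are smooth in $z$, non-negative, and zero at $z=m$. Hence
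\begin{equation}\label{eq:crit}
G(m)=0,\qquad\nabla G(m)=0 .
\end{equation}

In this step, $O(\cdot)$ holds in every $C^k$ norm in the variable $z$ or $u$. We have $A_z^\top HA_z=U(z)+O(t)$. With $\psi^2=\pi_z$, the terms of \eqref{eq:schr} are
\begin{align*}
2Ct^2\int|\nabla\psi|^2&=\frac{Ct}2\int\Delta f_z\ud\pi_z=\frac t2\tr U+O(t^2),\\
-t\int\psi^2\log\psi^2-t\log Z_t&=\E f(X)-t\log\det A_z=\frac{td}2-\frac t2\log\det(UH^{-1})+O(t^2),\\
\int V_f\ud\pi_z&=W+\frac t2\tr(U^{-1}\nabla^2W)+\frac{ct}2|\nabla f|^2-t\Delta f+O(t^2).
\end{align*}
As $\tr(U^{-1}\nabla^2W)=\tr U-d$, their sum is
\begin{equation}\label{eq:G}
G=W+t\,\bigl(\tfrac c2|\nabla f|^2-\kappa\bigr)+O(t^2).
\end{equation}

Write $z=u+v$ with $u\in E$ and $v\in E^\perp$. The matrix $\nabla^2W(0)$ vanishes on $E$ and is positive definite on $E^\perp$. So $\Gamma$ is smooth and $\Gamma(u)=u+O(|u|^2)$. The function $W_0:=W\circ\Gamma\ge0$ vanishes to second order at $0$. Being non-negative, it vanishes to third order.

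By \eqref{eq:G}, $G$ is uniformly strongly convex in $v$ near $0$. By the implicit function theorem, its minimizer on $u+E^\perp$ is $\Gamma_t(u)=\Gamma(u)+O(t)$. Since $W$ is stationary in $v$ at $\Gamma(u)$,
\[
\bar G:=G\circ\Gamma_t=W_0+t\,k+O(t^2),\qquad k:=\bigl(\tfrac c2|\nabla f|^2-\kappa\bigr)\circ\Gamma .
\]
The smallest eigenvalue of $\nabla^2k(0)$ is $c-c_\star$. By \eqref{eq:crit}, $m=\Gamma_t(u_t)$ for some $u_t=O(t)$ at which $\bar G$ and $\nabla\bar G$ vanish. We draw three conclusions.

First, $0=\nabla\bar G(u_t)=t\nabla k(0)+O(t^2)$, so $\nabla(\kappa\circ\Gamma)(0)=0$. The zeros of $W$ near $0$ lie in the image of $\Gamma$, so $\kappa/|\nabla f|^2$ is bounded on them. Also $\kappa\le\Delta f\le K$ at every zero of $W$. Hence $c_0<\infty$. At least one of the three cases defining $c_2$ occurs, so $c_2$ is finite.

Second, $\nabla^2\bar G(u_t)=t\nabla^2k(0)+O(t^2)$. If $c<c_\star$, this has a negative eigenvalue for small $t$, and so $G$ takes a negative value.

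Third, if $c>c_\star$, there are $r,\eta>0$ such that, for small $t$,
\begin{equation}\label{eq:Gpos}
G(z)\ge\eta\,t\,|z-m|^2\qquad\text{for }|z|\le r .
\end{equation}
To see this, observe that
\[
W_0(u)-W_0(u_t)-\langle\nabla W_0(u_t),u-u_t\rangle\ge-Kt^2|u-u_t|^2 .
\]
For $|u-u_t|\le t$, this holds because $|\nabla^2W_0|\le Kt^2$ on the segment. For $|u-u_t|\ge t$, it holds because $W_0(u)\ge0$, $W_0(u_t)\le Kt^4$ and $|\nabla W_0(u_t)|\le Kt^3$. Since $k$ is strongly convex near $0$, we get $\bar G(u)\ge t|u-u_t|^2/K$. Strong convexity in $v$ and the uniform Lipschitz continuity of $\Gamma_t$ then give \eqref{eq:Gpos}. If $E=\{0\}$, then \eqref{eq:Gpos} follows directly from \eqref{eq:crit} and strong convexity.

\medskip\noindent\textbf{Step 3: The lower bound, and location of the extremal measure.}
If $c<c_0$, then \eqref{eq:contact} with $z_t=z_0$ and $\nu_t=\pi_g$ is negative for a suitable $z_0$. The case $c<c_\star$ was treated in Step 2. Suppose $c<c_\infty=0$, fix $t$, and take $\nu=\cN(z,tI)$ with $|z|\to\infty$ and $q(z)\to1$. The Hessian is bounded, so $t\,\KL\nu{\mu_t}=f(z)+O(1)$ and $t\,\FI\nu{\mu_t}^{1/2}=|\nabla f(z)|+O(1)$. Thus $\cls(\mu_t)\ge t>Ct$. This proves the lower bound.

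Now let $c>c_2$. Either $c>0$, or else $c_\infty=-\infty$ and $W\ge|\nabla f|^2/K$ outside a ball. In both cases, for small $t$,
\[
W+\tfrac{ct}2|\nabla f|^2\ge\tfrac12W+t|\nabla f|^2/K-Kt .
\]
So Lemma~\ref{lem:ext} provides an extremal measure $\rho=\rho_t$, with mean $z=z_t$. Its central moments obey \eqref{eq:herbst} with constant $Ct$.

Suppose for contradiction that $\cD(\rho)<0$ along a sequence $t\to0^+$. By \eqref{eq:schr}, \eqref{eq:Z}, and \eqref{eq:euc} with $s=Ct$,
\[
\int\bigl(\tfrac12W+t|\nabla f|^2/K\bigr)\ud\rho\le Kt .
\]
Along a subsequence, therefore, $z_t\to z_0$ with $W(z_0)=0$. If $z_0\ne0$, then \eqref{eq:contact} and $c>c_0$ give $\cD(\rho)>0$ for small $t$. Hence $\delta:=|z|+\sqrt t\to0$.

\medskip\noindent\textbf{Step 4: The extremal measure is close to $\pi_z$.}
Let $R=V_f-V_{f_z}$. We first claim that
\begin{equation}\label{eq:res}
|\nabla R(z+w)-\nabla R(z)|\le K|z-m|\,\bigl(t|w|+|w|^2+|w|^4\bigr).
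\end{equation}
Regard $R(z+w)$ as a smooth function of $(z,w)$. It vanishes identically when $z=m$. The $z$-derivative of its third $w$-derivative is at most $K(1+|w|^2)$, so that third derivative is at most $K|z-m|(1+|w|^2)$. Next, $\nabla f_z(z)=O(t)$ and $\nabla^2f_z(z)=U(z)+O(t)$, both in $C^1$ with respect to $z$. Therefore
\[
\nabla^2R(z)=\nabla^2W(z)-\bigl(U(z)^2-U(z)\bigr)+O(t)=O(t)
\]
in $C^1$ with respect to $z$. Since this vanishes at $z=m$, it is $O(t|z-m|)$. Taylor's formula gives \eqref{eq:res}.

Write $\|\cdot\|$ for the norm of $L^2(\rho)$. Let
\[
\xi=t\nabla\log(\rho/\pi_z),\qquad\bar\xi=\int\xi\ud\rho,\qquad\xi_0=\xi-\bar\xi,\qquad N=\sqrt t\,\|\nabla\xi\| .
\]
Theorem~\ref{thm:rate} gives $\cls(\mu_t)\le Kt$, and hence $\cls(\pi_z)\le Kt$. Consequently
\begin{equation}\label{eq:TT}
\cW_2^2(\rho,\pi_z)+t\,\KL\rho{\pi_z}\le K\|\xi\|^2 .
\end{equation}
Test \eqref{eq:xi}, with $g=f_z$, against $\xi_0\rho$. A cutoff as in \eqref{eq:boch} justifies this and shows $N<\infty$, because $\nabla^2f_z$ is bounded. We get
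\[
CN^2+\int\langle\xi_0,(H-I)\xi_0\rangle\ud\rho=-\int\langle\xi_0,(C\nabla^2f_z-H)\,\xi\rangle\ud\rho-\int\langle\xi_0,\nabla R-\nabla R(z)\rangle\ud\rho .
\]
The second term on the left is non-negative, and $\op{C\nabla^2f_z(x)-H}\le K(\delta+|x-z|)$. The Poincar\'e inequality for $\rho$ gives $\|\xi_0\|\le KN$. Then \eqref{eq:dual}, with $\phi=|x-z|^2/(Kt)$, gives $\||x-z|\,\xi_0\|\le K\sqrt t\,N$. Using \eqref{eq:res} for the last term, we find
\[
\|\xi_0\|\le KN\le K\delta\|\xi\|+Kt|z-m| .
\]
Since $\rho$ and $\pi_z$ have the same mean, and $\int\nabla f_z\ud\pi_z=0$,
\[
\bar\xi=\int\nabla f_z\ud\rho=\int(\nabla f_z(x)-Hx)\ud(\rho-\pi_z).
\]
The integrand has derivative at most $K(\delta+|x-z|)$. An optimal coupling and Cauchy--Schwarz give $|\bar\xi|\le K\delta\,\cW_2(\rho,\pi_z)\le K\delta\|\xi\|$. As $\delta\to0$, we conclude that
\begin{equation}\label{eq:close}
\|\xi\|\le Kt|z-m| .
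\end{equation}

\medskip\noindent\textbf{Step 5: Conclusion.}
By \eqref{eq:change} and the equality of the means,
\[
\cD(\rho)-G(z)=\frac C2\|\xi\|^2-t\,\KL\rho{\pi_z}+\int\bigl(R(x)-\langle\nabla R(z),x\rangle\bigr)\ud(\rho-\pi_z).
\]
By \eqref{eq:res} and an optimal coupling, the integral is at most $Kt|z-m|\,\cW_2(\rho,\pi_z)$ in absolute value. Combining \eqref{eq:Gpos}, \eqref{eq:TT} and \eqref{eq:close},
\[
\cD(\rho)\ge(\eta t-Kt^2)\,|z-m|^2\ge0
\]
for small $t$. This is the desired contradiction.
\end{proof}

\section{The growth condition}\label{sec:growth}

\subsection{The limit without a growth condition}

We need to remove a small defect at little cost. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}[Tightening a small defect]\label{lem:tight}
There is a universal $K$ such that, if $\mu$ satisfies a $(C,D)$-defective LSI with $0<D\le1/10$, then $\cls(\mu)\le C\,(1+K/\log(1/D))$.
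\end{lemma}

\begin{remark}\label{rem:tight}
The preprint~\cite{CS} instead uses the inequality $\cls\le C+\frac D2\cp$, quoted from~\cite[Prop.~5]{Wang}. This does not hold in general. Take $\mu=\frac12\cN(-2,1)+\frac12\cN(2,1)$. Splitting the entropy between the two components gives a $(1,\log2)$-defective LSI. The quoted inequality and $\cp\le\cls$ would give $\cp<2$, whereas $\mu$ has variance $5$. The limit theorem of~\cite{CS} is unaffected, because Lemma~\ref{lem:tight} can be substituted in its proof.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Clearly $\limsup\cls(\mu_t)/t\ge C_\infty$. By~\cite[Section~3]{CS}, $\liminf\cls(\mu_t)/t\ge\cpl$ for every $C^1$ function attaining its minimum. It remains to prove the upper bound and to check (i)--(iii).

\medskip\noindent\textbf{Step 1: Localization.}
Let $C>C'>\max\{\cpl,C_\infty\}$, and let $\mu_t$ satisfy a $(C't,D/t)$-defective LSI for small $t$. Fix $A\ge1$. By rescaling a periodic partition of unity, choose smooth $\chi_j$ with supports of diameter at most $A\sqrt t$, such that $\sum_j\chi_j^2=1$ and $\sum_j|\nabla\chi_j|^2\le K/(A^2t)$. Given a compactly supported $\nu$, write $\chi_j^2\nu=p_j\nu_j$ with $\nu_j$ a probability density. Convexity and the identity $\sum_j\chi_j\nabla\chi_j=0$ give
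\begin{equation}\label{eq:ims}
\KL\nu{\mu_t}\le\sum_jp_j\KL{\nu_j}{\mu_t},\qquad\sum_jp_j\FI{\nu_j}{\mu_t}\le\FI\nu{\mu_t}+\frac K{A^2t}\,.
\end{equation}
Let $z$ be the mean of $\nu_j$, and assume $A\sqrt t\le1$.

If $|z|\ge r+1$, then by \eqref{eq:qg} and \eqref{eq:Z}, for small $t$,
\[
\KL{\nu_j}{\mu_t}\ge-\log\mu_t(|x|\ge r)\ge\frac{r^2}{4\cpl t}\,.
\]
Fix $r$ so large that this is at least $D/((1-C'/C)\,t)$. The defect can then be absorbed, and $\KL{\nu_j}{\mu_t}\le\frac{Ct}2\FI{\nu_j}{\mu_t}$.

If $|z|\le r+1$, pass to normalized units. Since $\nabla^2f$ is continuous, \eqref{eq:osc} holds on the image of the ball $B(0,r+2)$ with some $\eps=\eps(t)\to0$. Lemma~\ref{lem:comp} applies, with $B$ depending on $A$ but not on $t$ or $j$. Using $b\le\sqrt d+a$, it gives
\[
\frac{Ct}2\FI{\nu_j}{\mu_t}-\KL{\nu_j}{\mu_t}\ge\Bigl(\frac{C/\cpl-1}2-K_A\eps\Bigr)a^2-\zeta_t-K_A\eps d\ge-o(1),
\]
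uniformly in $\nu_j$.

By \eqref{eq:ims}, $\mu_t$ satisfies a $(Ct,K/A^2+o(1))$-defective LSI. Apply Lemma~\ref{lem:tight}, let $t\to0^+$, and then let $A\to\infty$. This gives $\limsup\cls(\mu_t)/t\le C$.

\medskip\noindent\textbf{Step 2: Case (i).}
This computation is essentially that of~\cite{CS}. Let $\nu=\psi^2$ and $J=\int(4t^2|\nabla\psi|^2+|\nabla f|^2\psi^2)$. The PL inequality, \eqref{eq:Z}, and \eqref{eq:euc} with $s=\cpl t$ give $t\,\KL\nu{\mu_t}\le\cpl J/2$. By \eqref{eq:lap},
\[
t^2\,\FI\nu{\mu_t}=J-2t\int\Delta f\ud\nu\ge(1-2Lt)J-2Lt .
\]
Hence $C_\infty\le\cpl$.

\medskip\noindent\textbf{Step 3: Case (ii).}
Fix $s\in(0,1)$ with $\Lambda s\le\frac12$. The map $x\mapsto x+s\nabla f(x)$ has a $C^1$ inverse $P$, with $\nabla P\succ0$. The vector field $v:=\nabla f\circ P=(\mathrm{id}-P)/s$ satisfies
\[
\operatorname{div}v\le d/s,\qquad\langle v,\nabla f\rangle\ge(1-\Lambda s)|v|^2,\qquad f\circ P\le\tfrac12\cpl|v|^2,\qquad|P|\le\cpl|v| .
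\]
Let $\nu$ be smooth and compactly supported, and put $F=t\,\FI\nu{\mu_t}^{1/2}$ and $a=\|v\|_{L^2(\nu)}$. By Cauchy--Schwarz and integration by parts,
\[
aF\ge\int(\langle v,\nabla f\rangle-t\operatorname{div}v)\ud\nu\ge(1-\Lambda s)a^2-td/s .
\]
So $a\le F/(1-\Lambda s)+1$ for small $t$.

Let $\nu'$ be the law of $(1-s)P(X)+sY$, where $X\sim\nu$ and $Y$ is independent and uniform on the unit ball. The density of $\nu'$ is bounded in terms of $s$ and $d$. Semiconvexity gives $f((1-s)p+sy)\le f(p)+\Lambda s|p|^2+K$ for $|y|\le1$. Therefore, for small $t$ and with $K$ independent of $s$,
\[
t\,\KL{\nu'}{\mu_t}\le(\tfrac12\cpl+Ks)\,a^2+K,\qquad\cW_2(\nu,\nu')\le Ks\,(a+1).
\]
When $\nabla^2f\succeq-\Lambda I$, the HWI inequality~\cite{OV}, in the form of~\cite[Cor.~20.13]{Vil}, states that
\[
t\,\KL\nu{\mu_t}\le t\,\KL{\nu'}{\mu_t}+\cW_2(\nu,\nu')\,F+\tfrac\Lambda2\cW_2^2(\nu,\nu').
\]
Thus $t\,\KL\nu{\mu_t}\le(\frac12\cpl+Ks)F^2+K_s$, with $K_s$ independent of $t$ and $\nu$. Letting $s\to0$ gives $C_\infty\le\cpl$.

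\medskip\noindent\textbf{Step 4: Case (iii).}
Use normalized units. Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function. The function $\mathcal I=\varphi\circ\Phi^{-1}$ is concave, symmetric about $\frac12$, and zero at $0$.

For $x>0$, the function $y=\sqrt{2f}$ satisfies $y'\ge1$ by the PL inequality. Hence
\[
m:=\mu([x,\infty))\le\lambda p,\qquad p:=1-\Phi(y(x))\le\tfrac12,\qquad\lambda:=\sqrt{2\pi}/Z\ge1 .
\]
It follows that $\mathcal I(m)\le\lambda\,\mathcal I(p)=\mu(x)$, by monotonicity if $m\le p$ and by concavity if $m\ge p$. The case $x<0$ is symmetric. The increasing map transporting $\cN(0,1)$ to $\mu$ has derivative $\mathcal I(m)/\mu(x)\le1$ at the preimage of $x$. So $\cls(\mu)\le1$.
\end{proof}

\subsection{A counterexample}

The example is a valley whose width oscillates. The oscillations create entropic barriers that the PL inequality does not detect.

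\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\ell_0$ be a large universal constant. Choose a smooth even $\ell\colon\R\to[\ell_0,\infty)$ with $\ell(u)\to\infty$ as $|u|\to\infty$, $|\ell'|,|\ell''|\le1$, and $\ell(u)^3\le K\omega(|u|)$. For $x=(u,v,w)\in\R\times\R\times\R^{d-2}$, put
\[
a(u)=(2+u^2)\,\ell(u)^{2+\cos(u^2)},\qquad f(x)=\tfrac12\bigl(u^2+a(u)v^2+|w|^2\bigr).
\]
Differentiating $\log a$ shows that $|ua'|+|a''|$ is at most a universal constant times $(2+u^2)(\log\ell)^2a$. Since $a\ge(2+u^2)\ell$, this is at most $a^2/2$ when $\ell_0$ is large. Hence
\[
|\nabla f|^2\ge u^2+(ua'+a^2)v^2+|w|^2\ge u^2+\tfrac12a^2v^2+|w|^2\ge2f,
\]
so \eqref{A} holds. Also, since $|u|\le|\nabla f|$,
\[
\Delta f\le d+(2+u^2)\ell^3+\tfrac14a^2v^2\le L\,\omega(|\nabla f|)\,(1+|\nabla f|^2).
\]

Fix $t>0$; constants below may depend on $t$. The marginal of $u$ has density proportional to $a(u)^{-1/2}e^{-u^2/2t}$. Let $u_n=\sqrt{2\pi n}$ and $\ell_n=\ell(u_n)$. Let $I_n$ and $J_n$ be the intervals of positive $u$ on which $u^2-u_n^2$ lies in $[0,\frac\pi3]$ and in $[\frac{2\pi}3,\pi]$, respectively. Both have length of order $1/u_n$. On $I_n$ we have $a\ge u_n^2\ell_n^{5/2}/K$, and on $J_n$ we have $a\le Ku_n^2\ell_n^{3/2}$.

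Let $g_n(u)$ be $0$ to the left of $I_n$, affine on $I_n$, and $1$ to its right. Then
\[
\int|\nabla g_n|^2\ud\mu_t\le K\ell_n^{-5/4}e^{-u_n^2/2t},\qquad\int g_n^2\ud\mu_t\ge\frac{\ell_n^{-3/4}e^{-u_n^2/2t}}{Ku_n^2}\,.
\]
By Jensen's inequality, for large $n$,
\[
\Ent_{\mu_t}(g_n^2)\ge\log\frac1{\mu_t(u\ge u_n)}\int g_n^2\ud\mu_t\ge\frac{u_n^2}K\int g_n^2\ud\mu_t .
\]
Therefore $\cls(\mu_t)\ge\ell_n^{1/2}/K\to\infty$.
\end{proof}

\appendix
\section{Tightening a small defect}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
Write $\mathcal E(w)=\int|\nabla w|^2\ud\mu$. The hypothesis reads $\Ent_\mu(w^2)\le2C\mathcal E(w)+D\int w^2\ud\mu$. If $w$ vanishes on a set of measure at least $\frac12$, then $\Ent_\mu(w^2)\ge\log2\int w^2\ud\mu$. Applying this to $(w-\operatorname{med}w)_\pm$ gives $\cp(\mu)\le2C/(\log2-D)\le4C$.

It suffices to consider bounded $w=1+\phi\ge0$ with $\int\phi\ud\mu=0$. Let $\sigma^2=\int\phi^2\ud\mu$, which we may assume positive. Since $\sigma^2\le4C\mathcal E(w)$, it is enough to prove
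\begin{equation}\label{eq:goal}
\Ent_\mu(w^2)\le2C\mathcal E(w)+\frac{K\sigma^2}{\log(1/D)}\,.
\end{equation}
If $\sigma\ge D^{1/4}$, this follows from $D(1+\sigma^2)\le2\sqrt D\,\sigma^2$. So let $\sigma<D^{1/4}$.

Put $\Theta(x)=x^2\log x^2-x^2+1$ and $\theta(y)=\Theta(1+y)/y^2$, with $\theta(0)=2$. For every $s$,
\[
\Ent_\mu((1+s\phi)^2)=s^2\int\phi^2\,\theta(s\phi)\ud\mu-\Theta\bigl(\sqrt{1+s^2\sigma^2}\bigr),
\]
and the subtracted term lies in $[0,s^4\sigma^4/2]$. Since $\Theta''$ increases on $(0,\infty)$, $\theta$ increases on $[-1,\infty)$. With $k=(2-\theta)_+$, we deduce that $\theta(y)\le\theta(sy)+k(sy)$ for $y\ge-1$ and $s\ge1$. Applying the hypothesis to $1+s\phi$ gives, for $s\ge1$,
\[
\Ent_\mu(w^2)\le2C\mathcal E(w)+D\,(s^{-2}+\sigma^2)+\tfrac12s^2\sigma^4+\int\phi^2\,k(s\phi)\ud\mu .
\]
The function $k$ is bounded, compactly supported, and $O(|y|)$ near $0$. So $\int_0^\infty k(sy)\ud s/s\le K$ for all $y$. Average the last display over $D^{1/4}\le s\sigma\le D^{1/8}$ with respect to $\mathrm ds/s$, which gives this interval mass $\frac18\log(1/D)$. The error terms total at most $\sigma^2\,(3D^{1/4}+8K/\log(1/D))$, which proves \eqref{eq:goal}.
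\end{proof}

\end{document}
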